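# Thom–Sebastiani for matrix factorizations over a regular base: the essential image and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preygel proved a Thom–Sebastiani theorem for matrix factorizations on smooth orbifolds over a field of characteristic zero. We study his functor for algebraic stacks with arbitrary singularities over a regular ring, such as $\mathbb Z$ or an imperfect field. It is always fully faithful. For stacks of finite cohomological dimension we determine its essential image, and we show that it is an equivalence exactly when a first-order Lagrange multiplier condition holds. Over a perfect field it is an equivalence for all algebraic stacks of finite presentation, with no hypothesis on stabilizers. As an application, the bounded derived category of a separated scheme of finite type over $\mathbb Z$ is smooth over $\mathbb Z$ if and only if $p\notin\mathfrak m_x^2$ at every point $x$ of positive residue characteristic $p$.

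## 1. Introduction

### 1.1. Setting

Let $R$ be a regular noetherian ring of finite Krull dimension, and let $S=\operatorname{Spec}R$. A *stack* means a quasi-compact, quasi-separated derived algebraic 1-stack, almost of finite presentation over $S$. Derived rings are simplicial commutative rings. Every ordinary algebraic stack of finite presentation over $R$ is a stack in this sense. Products are over $S$, and products and functors are derived unless stated otherwise.

We write $\mathrm{Coh}$ for bounded complexes with coherent cohomology, and $\mathrm{QC}^+$ for cohomologically bounded below quasi-coherent complexes. A subscript denotes a support condition. Tensor products of small stable categories are idempotent complete.

For $f:X\to\mathbb A^r_S$ with $r\ge0$, let $i:X_0\to X$ be the derived zero locus. For a closed subset $Z\subset X_0$, put
$$\mathrm{PreMF}_Z(X,f)=\mathrm{Coh}_Z(X_0).$$
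This category is linear over $R[\beta]=R[\beta_1,\dots,\beta_r]$, where each $\beta_j$ has cohomological degree 2 (see §2.1). For $r=1$, put
$$\mathrm{MF}_Z(X,f)=\mathrm{PreMF}_Z(X,f)\otimes_{R[\beta]}R[\beta^{\pm1}].$$
This is Preygel's model for matrix factorizations [P]. For singular $X$ it is the model for coherent factorizations used in [KS].

Given a second triple $(Y,g,W)$, let $P$ be the derived zero locus of $f\boxplus g$ on $X\times Y$. Let $\ell:X_0\times Y_0\to P$ be the natural closed immersion, and put $F\star G=\ell_*(F\boxtimes G)$. This defines the Thom–Sebastiani functors
$$\mathrm{PreMF}_Z(X,f)\otimes_{R[\beta]}\mathrm{PreMF}_W(Y,g)\longrightarrow \mathrm{PreMF}_{Z\times W}(X\times Y,f\boxplus g),\tag{1}$$
$$\mathrm{MF}_Z(X,f)\otimes_{R[\beta^{\pm1}]}\mathrm{MF}_W(Y,g)\longrightarrow \mathrm{MF}_{Z\times W}(X\times Y,f\boxplus g).\tag{2}$$
We call (1) the *plain case* and (2) the *periodic case*, and we write $\mathrm{TS}$ for either functor. For $r=0$, (1) is the Künneth functor for coherent complexes.

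### 1.2. Previous results

Preygel's main theorem [P, Theorem 4.1.3] says that (1) and (2) are equivalences when $r=1$, $R$ is a field of characteristic zero, and $X,Y$ are smooth orbifolds. Related results for smooth spaces over a field are in [Dy, LP, LS], and equivariant versions are in [BFK]. The strongest extensions I know are the following.

- Kundu and Sreedhar [KS, Theorem 1.4] prove (2) for separated, perfect, possibly singular derived Deligne–Mumford stacks over an algebraically closed field of characteristic zero.
- Efimov and Positselski [EP, Appendix B], following Lunts [Lu], treat singular schemes over a perfect field by means of smooth stratifications.
- Walker [W, §2], using a theorem of Briggs, works over a regular excellent base. He treats $X=Y$ affine and essentially smooth, with $g=-f$ and supports in the non-regular locus of $X_0$.
- For $r=0$, Drinfeld and Gaitsgory [DG, §4.2] prove the equivalence for stacks with affine stabilizers in characteristic zero. Zhu [Zh, §9.3] proves full faithfulness for algebraic stacks in any characteristic. Preygel [P, Proposition B.4.1] gives the equivalence over a regular excellent base of characteristic zero when one support is smooth over the base.

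### 1.3. Results

For a field-valued point $\operatorname{Spec}K\to X$, put
$$T_K^*X=H_1(L_{K/X}),$$
where $L$ is the cotangent complex. If $X$ is a scheme and $K=k(x)$, this is $\mathfrak m_x/\mathfrak m_x^2$. For $R=\mathbb Z$ and $K$ of characteristic $p$, the space $T^*_KS$ is a line, spanned by the class $dp$ of $p$.

Let $z:\operatorname{Spec}K\to X_0\times Y_0$ represent a point of $Z\times W$. A **multiplier** at $z$ is a pair $(\xi,\lambda)\in T_K^*S\oplus K^r$ such that
$$\sum_j\lambda_j\,df_j=-\xi|_X\ \text{ in }T_K^*X,\qquad \sum_j\lambda_j\,dg_j=\xi|_Y\ \text{ in }T_K^*Y.$$
In the plain case, a multiplier is **obstructing** if $\xi\ne0$. In the periodic case, it is obstructing if $\xi\neq0$ and $\lambda\ne0$. The existence of an obstructing multiplier does not depend on $K$ (Lemma 4.1).

When $X,Y$ are affine and $k=k(z)$, each linear form $v$ on $T^*_kS$ gives a class $\chi_v\in\operatorname{Ext}^2_{\mathcal O_{P,z}}(k,k)$, constructed in §4.2. Call $E\in\mathrm{Coh}_{Z\times W}(P)$ **tempered** if, for all $z\in Z\times W$ and all $v$,
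$$\operatorname{Ext}^*_{\mathcal O_{P,z}}(k,E_z)[\chi_v^{-1}]=0.\tag{3}$$
In the periodic case we invert $\beta$ in (3) as well, so that the condition makes sense for objects of $\mathrm{MF}$. For general stacks, we impose the condition after pullback to fixed smooth affine atlases of $X$ and $Y$.

A stack has *finite cohomological dimension* if the cohomology of all its quasi-coherent sheaves vanishes above a fixed degree. This holds for schemes, algebraic spaces, tame stacks, and stacks with affine stabilizers in characteristic zero [DG, HR].

**Theorem A.** *The following hold in both the plain and the periodic case.*

*(a) The functor $\mathrm{TS}$ is fully faithful.*

*(b) If $X$ and $Y$ have finite cohomological dimension, the essential image of $\mathrm{TS}$ consists exactly of the tempered objects.*

*(c) If $\mathrm{TS}$ is an equivalence, then no point of $Z\times W$ has an obstructing multiplier. The converse holds if $X$ and $Y$ have finite cohomological dimension.*

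*(d) If $R$ is a perfect field, then $\mathrm{TS}$ is an equivalence for all stacks $X$ and $Y$.*

We assume no smoothness, flatness, separatedness, complete intersection or excellence hypothesis. The hypothesis on cohomological dimension in (b) and (c) cannot be dropped (Example 8.2).

To my knowledge, (b), (c) and (d) are new. Part (a) is a modest extension of known arguments. Part (d) contains the equivalences (1) and (2) of [P] and [KS], and extends them to positive characteristic and to wild or non-affine stabilizers. We do not treat potentials with values in a nontrivial line bundle, as in [BFK].

**Corollary B.** *Suppose that $X$ has a dualizing complex. Then Grothendieck duality is an $R[\beta]$-linear equivalence $\mathrm{PreMF}_Z(X,-f)^{\mathrm{op}}\simeq\mathrm{PreMF}_Z(X,f)$. There is a fully faithful functor*
$$\mathrm{Fun}^L_{R[\beta]}\big(\mathrm{Ind\,PreMF}_Z(X,f),\mathrm{Ind\,PreMF}_W(Y,g)\big)\to\mathrm{Ind\,PreMF}_{Z\times W}(X\times Y,-f\boxplus g),$$
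*which is an equivalence exactly when $\mathrm{TS}$ is an equivalence for $(-f,g)$. The same holds for $\mathrm{MF}$.*

Lunts [Lu] proved that $\mathrm{Coh}(X)$ is a smooth dg category for separated schemes of finite type over a perfect field. We obtain the exact condition over any regular base.

**Corollary C.** *Let $X$ be an ordinary separated scheme of finite type over $R$. Then $\mathrm{Coh}(X)$ is smooth over $R$ if and only if $H_1(L_{k(x)/R})\to\mathfrak m_x/\mathfrak m_x^2$ is injective for every $x\in X$.*

**Examples.** Here $X$ and $Y$ are ordinary schemes.

1. The functor $\mathrm{Coh}(X)\otimes_{\mathbb Z}\mathrm{Coh}(Y)\to\mathrm{Coh}(X\times Y)$ fails to be an equivalence exactly when there are a prime $p$ and points $x,y$ with $p\in\mathfrak m_x^2$ and $p\in\mathfrak m_y^2$.
2. Suppose that along $Z$ we have $df=0$ and $T_K^*S\to T_K^*X$ is injective. Then $\mathrm{TS}$ is an equivalence for every $(Y,g,W)$. The injectivity holds when $X$ is smooth, so this includes the ungraded finite type case of Walker's result.
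3. Take $f=px$ and $g=py$ on $\mathbb A^1_{\mathbb Z}$, with $Z=X_0$ and $W=Y_0$. At the $\mathbb F_p$-point $(1,-1)$, the pair $(-dp,1)$ is an obstructing multiplier. So the literal analogue of Preygel's theorem over $\mathbb Z$ is false.
4. The categories $\mathrm{Coh}(\mathbb Z/p^2)$ and $\mathrm{Coh}(\mathbb Z[x,y]/(xy-p^2))$ are smooth over $\mathbb Z$. The categories $\mathrm{Coh}(\mathbb Z/p)$ and $\mathrm{Coh}(\mathbb Z[x,y]/(xy-p))$ are not.

**Sources of ideas.** The $R[\beta]$-linear structure is Preygel's; see also [BRTV]. Temperedness is modelled on the singular support of Arinkin and Gaitsgory [AG]. The spaces $H_1(L_{K/X})$ are used as cotangent spaces by Saito [Sa]. Lagrange multipliers for potentials on smooth complex fibre products appear in [SE]. We use Koszul objects as in [BIK], Avramov's intermediate hypersurfaces [Av], and an Adams tower as in the theory of descendable maps [Ma].

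## 2. Preliminaries

We use base change, the projection formula, and the following standard facts. A filtered colimit is called *admissible* if its terms are uniformly bounded below.

- For coherent $E$, the functors $\operatorname{Hom}(E,-)$ and $\mathcal Hom(E,-)$ on $\mathrm{QC}^+$ preserve admissible colimits. The second commutes with flat pullback.
- A quasi-coherent sheaf is the union of its coherent subsheaves [St, Tag 0GRF].
- The category $\mathrm{Coh}_Z$ is thickly generated by the coherent sheaves on $Z_{\mathrm{red}}$.

Since $R$ has finite global dimension, $\boxtimes$ preserves $\mathrm{Coh}$ and $\mathrm{QC}^+$.

### 2.1. The linear structure

The pairs $(X,f)$ form a symmetric monoidal $\infty$-category under $(X\times Y,f\boxplus g)$. The functor $(X,f)\mapsto X_0$ is right adjoint to the symmetric monoidal functor $X\mapsto(X,0)$. So it is lax symmetric monoidal, with structure maps $\ell$, and $i:X_0\to X$ is a monoidal transformation.

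The construction $\mathrm{Coh}$ is lax symmetric monoidal for $\boxtimes$ and pushforward along closed immersions. Put $\mathbb B=S\times_{\mathbb A^r}S$, with projection $b:\mathbb B\to S$. Then $(\mathrm{Coh}(\mathbb B),\star)$ is symmetric monoidal, it acts on each $\mathrm{Coh}_Z(X_0)$, and $\star$ is bilinear over it.

Since $R$ is regular, $\mathrm{Coh}(\mathbb B)$ is thickly generated by its unit, the module $R$. Hence $\mathrm{Coh}(\mathbb B)=\mathrm{Perf}(R[\beta])$, where $R[\beta]$ denotes the $E_\infty$-algebra of endomorphisms of the unit. As $\mathcal O_{\mathbb B}$ is an exterior algebra, the cohomology of $R[\beta]$ is polynomial on $r$ classes of degree 2. This defines (1) and (2).

The monoidal functor $b_*$ is extension of scalars along the augmentation $R[\beta]\to R$. The functors $i_*$ are linear over $b_*$ and carry $\star$ to $\boxtimes$.

**Lemma 2.1.** *For $F,G\in\mathrm{Coh}(X_0)$, we have $G\otimes_{R[\beta]}R\simeq i^!i_*G$, and $i_*$ induces an isomorphism*
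$$\operatorname{Hom}_{X_0}(F,G)\otimes_{R[\beta]}R\simeq\operatorname{Hom}_X(i_*F,i_*G).$$

*Proof.* The right adjoint $b^!$ of $b_*$ is restriction of scalars. So the perfect $R[\beta]$-module $R$ corresponds to $b^!R\in\mathrm{Coh}(\mathbb B)$.

The action map $a$ and the projection $\mathrm{pr}$ identify $\mathbb B\times X_0$ with $X_0\times_XX_0$. Base change gives
$$G\otimes_{R[\beta]}R=a_*\mathrm{pr}^!G\simeq i^!i_*G.$$
This isomorphism is adjoint to the map $i_*(b^!R\star G)\to i_*G$ induced by the counit $b_*b^!R\to R$. Applying $\operatorname{Hom}(F,-)$ therefore gives the map in the statement. ∎

The $R[\beta]$-module $R$ is the iterated cone of $\beta_1,\dots,\beta_r$. Thus $i^!i_*G$ lies in the thick subcategory generated by $G$. For $r=1$ we have $i^!=i^*[-1]$, and we get a triangle
$$G[1]\to i^*i_*G\to G\xrightarrow{\ \beta\ }G[2].\tag{4}$$

### 2.2. The subcategory generated by products

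Put $\mathcal T=\mathrm{Coh}_{Z\times W}(P)$. In the plain case, let $\mathcal I\subset\mathcal T$ be the thick subcategory generated by the objects $F\star G$, for $F\in\mathrm{Coh}_Z(X_0)$ and $G\in\mathrm{Coh}_W(Y_0)$. In the periodic case, add the generators $i^*i_*E$ for $E\in\mathcal T$, where $i:P\to X\times Y$. By (4), these are the cones of $\beta$ up to shift.

The target of (2) is the idempotent completion of the quotient of $\mathcal T$ by the cones of $\beta$. So once Theorem A(a) is known, in both cases an object of $\mathcal T$ lands in the essential image of $\mathrm{TS}$ exactly when it lies in $\mathcal I$. In particular, $\mathrm{TS}$ is an equivalence exactly when $\mathcal I=\mathcal T$. It suffices to prove (b) for objects of $\mathcal T$, because $E\oplus E[1]$ comes from $\mathcal T$ for every $E$ in the idempotent completion.

Let $\widehat{\mathcal I}\subset\mathrm{QC}^+(P)$ consist of the objects $G$ such that every map from a coherent complex to $G$ factors through an object of $\mathcal I$.

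Let $\mathcal I^+\subset\mathrm{QC}^+(P)$ be the thick subcategory defined like $\mathcal I$, but with $F$, $G$ and $E$ allowed to lie in $\mathrm{QC}^+$, subject to the same support conditions.

**Lemma 2.2.** *The subcategory $\widehat{\mathcal I}$ is thick and closed under admissible colimits. It contains $\mathcal I^+$, and $\widehat{\mathcal I}\cap\mathrm{Coh}(P)=\mathcal I$. If $\mathcal I$ contains $\mathrm{Coh}_{\Sigma}(P)$ for a closed subset $\Sigma$, then $\widehat{\mathcal I}$ contains $\mathrm{QC}^+_{\Sigma}(P)$.*

*Proof.* Closure under shifts, retracts and admissible colimits is clear. So is the description of the coherent objects, by considering identity maps.

Let $G_1\to G\to G_2$ be a triangle with $G_1,G_2\in\widehat{\mathcal I}$, and let $E\to G$ be a map with $E$ coherent. Factor $E\to G_2$ through some $N_2\in\mathcal I$, and put $E_1=\operatorname{fib}(E\to N_2)$. Factor the induced map $E_1\to G_1$ through some $N_1\in\mathcal I$. Then $E\to G$ factors through the pushout $E\sqcup_{E_1}N_1$, which is an extension of $N_2$ by $N_1$. So $\widehat{\mathcal I}$ is thick.

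On any stack, a thick subcategory of $\mathrm{QC}^+$ that is closed under admissible colimits and contains $\mathrm{Coh}_\Sigma$ also contains $\mathrm{QC}^+_\Sigma$. Indeed, sheaves are unions of coherent subsheaves, and $G=\operatorname{colim}\tau^{\le n}G$. This proves the last assertion. Applying the same remark to each variable of $F\star G$, and to $E\mapsto i^*i_*E$, gives $\mathcal I^+\subset\widehat{\mathcal I}$. ∎

## 3. Full faithfulness

The next lemma is known (see [P, Proposition B.1.1] and [Zh, §9.3]). We include its short proof.

**Lemma 3.1.** *For $F,F'\in\mathrm{Coh}(X)$ and $G,G'\in\mathrm{Coh}(Y)$, the natural map*
$$\operatorname{Hom}(F,F')\otimes_R\operatorname{Hom}(G,G')\to\operatorname{Hom}(F\boxtimes G,F'\boxtimes G')$$
*is an isomorphism.*

*Proof.* Suppose first that $X,Y$ are affine. The corresponding assertion is clear for perfect $F,G$. In general, there are perfect complexes mapping to $F$ and $G$ with cones in degrees $\le-n$. Replacing $F,G$ by them changes both sides only in degrees that tend to infinity with $n$. This proves the affine case.

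In general, take smooth hypercovers by affines, one variable at a time. The Hom complexes become totalizations of uniformly bounded below cosimplicial complexes. Tensoring with a bounded below complex commutes with such totalizations, since $R$ has finite global dimension. ∎

*Proof of Theorem A(a).* The periodic case follows from the plain case by inverting $\beta$. The source of (1) is thickly generated by pure tensors. So we must show that the cone $N$ of
$$\operatorname{Hom}(F,F')\otimes_{R[\beta]}\operatorname{Hom}(G,G')\to\operatorname{Hom}(F\star G,F'\star G')$$
vanishes.

The three Hom complexes are bounded below. The graded ring $H^*R[\beta]$ has finite global dimension and lies in nonnegative degrees. The Tor spectral sequence then shows that the tensor product is bounded below. Hence so is $N$.

By Lemma 2.1, applying $-\otimes_{R[\beta]}R$ gives the map of Lemma 3.1 for the pushforwards to $X$ and $Y$. So the iterated cone of $\beta_1,\dots,\beta_r$ on $N$ is zero. A bounded below complex on which an operator of degree 2 is invertible is zero. Applying this $r$ times gives $N=0$. ∎

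## 4. Multipliers and cohomology operators

### 4.1. Multipliers

We use two standard properties of the cotangent complex. First, for a field extension $K'/K$, the complex $L_{K'/K}$ has homology only in degrees 0 and 1. Second, a $K$-point of a derived fibre product $X_1\times_{X_3}X_2$ gives a natural triangle
$$L_{K/X_3}\to L_{K/X_1}\oplus L_{K/X_2}\to L_{K/X_1\times_{X_3}X_2}.\tag{5}$$

At a point of the zero section we have $T^*_K\mathbb A^r_S=T_K^*S\oplus K^r$, where $K^r$ is spanned by the classes $dt_j$ of the coordinates. By definition, $df_j=f^*dt_j$.

Identify $P$ with the fibre product of $f:X\to\mathbb A^r$ and $-g:Y\to\mathbb A^r$. The space of multipliers at $z$ is then
$$M_z(K)=\ker\big(T_K^*\mathbb A^r\to T^*_KX\oplus T_K^*Y\big).$$
So (5) gives a surjection
$$\partial:H_2(L_{K/P})\twoheadrightarrow M_z(K).$$

Regard $\xi$ and $\lambda$ as linear maps on $M_z(K)$. A vector space is never the union of two proper subspaces. So in the periodic case, an obstructing multiplier exists exactly when neither $\xi$ nor $\lambda$ is the zero map.

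**Lemma 4.1.** *The existence of an obstructing multiplier is unchanged by extending $K$, and by lifting the point along smooth maps $U_1\to X$ and $U_2\to Y$.*

*Proof.* For $K\subset K'$ there is an exact sequence
$$0\to T_K^*X\otimes_KK'\to T^*_{K'}X\to H_1(L_{K'/K}),$$
natural in $X$. An element of $M_z(K')$ dies in $T^*_{K'}X$, hence in $H_1(L_{K'/K})$. So it lies in $T_K^*\mathbb A^r\otimes_K K'$. It follows that $M_z(K')=M_z(K)\otimes_K K'$.

For a smooth map $U_1\to X$, the map $T_K^*X\to T_K^*U_1$ is injective, since $H_1(L_{U_1/X}\otimes K)=0$. The same holds for $U_2\to Y$. So $M_z(K)$ is unchanged. ∎

### 4.2. The operators

From here to the end of §6, let $X=\operatorname{Spec}A$, $Y=\operatorname{Spec}B$, $X\times Y=\operatorname{Spec}D$ and $P=\operatorname{Spec}C$. Fix $z\in Z\times W$, with images $x\in X$ and $y\in Y$, and put $k=k(z)$. We write $\mathcal O_{\bar z}$ for the structure sheaf of the reduced closure of $z$.

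Let $C_1\to k$ be any map of derived rings. A linear form $\eta$ on $H_2(L_{k/C_1})$ is the same as a homotopy class of maps $L_{k/C_1}\to k[2]$. It classifies a square-zero extension of $C_1$-algebras $k[1]\to\tilde k\to k$. Denote the connecting map by
$$\chi(\eta)\in\operatorname{Ext}^2_{C_1}(k,k).$$
This construction commutes with restriction of scalars, and $\chi(0)=0$.

Let $k[\epsilon]=k\otimes_{k[t]}k$, with $\epsilon$ in homological degree 1. Postnikov truncations are square-zero extensions [TV, Lemma 2.2.1.1]. So the connecting map of $k[1]\to k[\epsilon]\to k$ is $\chi(\eta)$ for a form $\eta$ on $H_2(L_{k/k[\epsilon]})$.

For a linear form $v$ on $T_k^*S$, define
$$\chi_v=\chi(v\circ\xi\circ\partial)\in\operatorname{Ext}^2_{C_z}(k,k).$$
These are the classes in (3).

Consider the derived $C_z$-algebra
$$\Lambda=(k(x)\otimes_Rk(y))_z.$$
As a module it is $(\mathcal O_{\bar x}\star\mathcal O_{\bar y})_z$. The groups $H_2(L_{k/k(x)})$ and $H_2(L_{k/k(y)})$ vanish, so (5) embeds $H_2(L_{k/\Lambda})$ in $T_k^*S$.

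The map $\operatorname{Spec}\Lambda\to P$ comes from the map of diagrams $(x\to S\leftarrow y)\to(X\to\mathbb A^r\leftarrow Y)$. By naturality of (5), the map $\xi\circ\partial$ equals the composite
$$H_2(L_{k/C})\to H_2(L_{k/\Lambda})\hookrightarrow T_k^*S.\tag{6}$$
Consequently, **the classes $\chi_v$ are exactly the restrictions to $C_z$ of the classes $\chi(\eta)\in\operatorname{Ext}^2_\Lambda(k,k)$.**

We also need a presentation of $\Lambda$. Choose polynomial $R$-algebras mapping onto $\pi_0A$ and $\pi_0B$. Let $Q_1,Q_2$ be their localizations at $x,y$. Let $(Q,\mathfrak n)$ be the localization of $Q_1\otimes_RQ_2$ at $z$. These are regular local rings, with residue fields $k(x)$, $k(y)$ and $k$.

Choose regular systems of parameters $\mathbf u$ of $Q_1$ and $\mathbf u'$ of $Q_2$, of total length $c$. Then
$$\Lambda=\operatorname{Kos}(Q;\mathbf u,\mathbf u').$$
Here $\operatorname{Kos}$ denotes the derived zero locus. For a linear form $V\to Q$ on a finite free module it is $Q\otimes_{\operatorname{Sym}V}Q$, and it is functorial in $V\to Q$.

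## 5. The essential image in the affine case

The functors in (3) are homological in $E$. So the tempered objects form a thick subcategory of $\mathcal T$.

**Proposition 5.1.** *If $X,Y$ are affine, then $E\in\mathcal T$ lies in $\mathcal I$ if and only if it is tempered.*

*Proof. Step 1: the generators of $\mathcal I$ are tempered.* In the periodic case, cones of $\beta$ are clearly tempered. It remains to prove (3) for $E=F\star G$, without inverting $\beta$.

Write $X_0\times Y_0=\operatorname{Spec}\bar C$ and $N=F\boxtimes G$. Lift $\chi_v$ to a class $\chi\in\operatorname{Ext}^2_\Lambda(k,k)$. Adjunction gives
$$\operatorname{Ext}^*_{C_z}(k,(\ell_*N)_z)=\operatorname{Ext}^*_{\bar C_z}(k,(\ell^!\ell_*N)_z),$$
compatibly with $\chi$. The map $\ell$ is the inclusion of the derived zero locus of $f$ in $P$. By Lemma 2.1, $\ell^!\ell_*N$ lies in the thick subcategory generated by $N$. So it suffices to show that $\chi$ acts by zero on
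$$\operatorname{Ext}^*_{\bar C_z}(k,N_z)=\operatorname{Ext}^*_\Lambda\big(k,\operatorname{Hom}_{\bar C_z}(\Lambda,N_z)\big).$$

By Lemma 3.1 and localization, there is an isomorphism of $\Lambda$-modules
$$\operatorname{Hom}_{\bar C_z}(\Lambda,N_z)\simeq\big(\operatorname{Hom}(k(x),F_x)\otimes_R\operatorname{Hom}(k(y),G_y)\big)_z.$$
The two factors are bounded below complexes over the fields $k(x)$ and $k(y)$. So this module is a bounded below direct sum of shifts of $\Lambda$.

Self-duality of the Koszul complex gives $\operatorname{Hom}_\Lambda(k,\Lambda)\simeq\operatorname{Hom}_Q(k,Q)[c]$. This has cohomology in a single degree, so $\chi$ acts by zero on it. This proves Step 1.

*Step 2: a local vanishing statement.* Let $E$ be tempered. Consider the filtered category of maps $E\to E'$ in the homotopy category whose cone lies in $\mathcal I$. By Step 1, each $E'$ is tempered. For $F\in\mathcal T$ and $N\in\mathrm{Coh}(C_z)$, put
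$$H(F)=\operatorname*{colim}_{E'}\operatorname{Ext}^*_C(F,E')=\operatorname{Ext}^*_{\mathcal T/\mathcal I}(F,E),\qquad H_z(N)=\operatorname*{colim}_{E'}\operatorname{Ext}^*_{C_z}(N,E'_z).$$
These are cohomological functors, and $H_z(F_z)=H(F)_z$. In particular $H_z(\Lambda)=0$.

Temperedness of the $E'$ gives $H_z(k)[\chi_v^{-1}]=0$ for all $v$. In the periodic case, this uses that $\beta$ is invertible in $\mathcal T/\mathcal I$. We claim that $H_z(k)=0$.

Put
$$\Lambda'=\Lambda\otimes_Qk=k[\epsilon_1]\otimes_k\dots\otimes_kk[\epsilon_c].$$
Since $k$ is perfect over $Q$, the module $\Lambda'$ lies in the thick subcategory generated by $\Lambda$. Hence $H_z(\Lambda')=0$.

Let $N_j=k[\epsilon_1]\otimes\dots\otimes k[\epsilon_j]$, regarded as a $\Lambda'$-algebra. Thus $N_0=k$ and $N_c=\Lambda'$. Let $\theta_j:k\to k[2]$ be the connecting map of $k[\epsilon_j]\to k$. The map $C_z\to k[\epsilon_j]$ factors through $\Lambda$. So by §4.2, the restriction of $\theta_j$ to $C_z$ is one of the $\chi_v$.

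For a coherent $N_{j-1}$-module $N$, there is a natural map of $N_j$-modules
$$1\otimes\theta_j:N\otimes_kk\to N\otimes_kk[2].$$
The modules $N$ with $H_z(N\otimes_kk)[(1\otimes\theta_j)^{-1}]=0$ form a thick subcategory. It contains $k$, so it contains $N_{j-1}$.

Now use the triangle
$$N_j\to N_{j-1}\xrightarrow{1\otimes\theta_j}N_{j-1}[2].$$
If $H_z(N_j)=0$, then $1\otimes\theta_j$ is invertible on $H_z(N_{j-1})$. By the previous paragraph, $H_z(N_{j-1})=0$. Descending induction on $j$ proves the claim.

*Step 3: conclusion.* We show that $H(\mathcal O_{\bar z})=0$ for all $z\in Z\times W$, by noetherian induction. If $s\in\pi_0C$ does not vanish at $z$, the cone of $s$ on $\mathcal O_{\bar z}$ has smaller support. So $s$ acts invertibly on $H(\mathcal O_{\bar z})$. Hence
$$H(\mathcal O_{\bar z})=H(\mathcal O_{\bar z})_z=H_z(k)=0.$$
The sheaves $\mathcal O_{\bar z}$ generate $\mathcal T$. Therefore $H(E)=0$, which means that $E\in\mathcal I$. ∎

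## 6. The local criterion

**Proposition 6.1.** *If there is no obstructing multiplier at $z$, then every $E\in\mathcal T$ satisfies the temperedness condition at $z$.*

*Proof.* If $\xi$ vanishes on $M_z(k)$, then all the $\chi_v$ are zero and we are done.

Otherwise we are in the periodic case and $\lambda$ vanishes on $M_z(k)$. We show that $\beta:k\to k[2]$ is zero over $C_z$. This suffices, since then $\operatorname{Ext}^*(k,E_z)[\beta^{-1}]=0$.

By (5), the kernel of $T_k^*X\oplus T_k^*Y\to T_k^*(X\times Y)$ consists of the pairs $(-\xi|_X,\xi|_Y)$. There is no multiplier with $\lambda=1$. So $d(f\boxplus g)\ne0$ in $T_k^*(X\times Y)$.

We have $C_z\otimes_{D_z}k\simeq k[\epsilon]$, and (5) gives a triangle
$$L_{k/D}\to L_{k/C}\to L_{k/k[\epsilon]}\simeq k[2].$$
Its boundary map sends a generator to $\pm d(f\boxplus g)\neq0$. Hence $H_2(L_{k/C})\to H_2(L_{k/k[\epsilon]})$ is zero. By §4.2, the Postnikov triangle $k[1]\to k[\epsilon]\to k$ splits over $C_z$.

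This triangle is isomorphic to the localization of (4) for $\mathcal O_{\bar z}$. So $\beta$ is zero on $k$. ∎

Let $\mathcal I_z\subset\mathrm{Coh}(C_z)$ be the thick subcategory generated by the localizations of the objects of $\mathcal I$.

**Proposition 6.2.** *If there is an obstructing multiplier at $z$, then $k\notin\mathcal I_z$.*

*Proof.* We construct a hypersurface ring $\Gamma\to C_z$ that separates $k$ from $\mathcal I_z$.

*Step 1: choice of an equation.* Choose generators $\mathbf a$ of $\ker(Q_1\to\pi_0A_x)$ and $\mathbf b$ of $\ker(Q_2\to\pi_0B_y)$. Choosing nullhomotopies of them gives maps
$$A'=\operatorname{Kos}(Q_1;\mathbf a)\to A_x,\qquad B'=\operatorname{Kos}(Q_2;\mathbf b)\to B_y,$$
which are isomorphisms on $\pi_0$. Lift $f$ and $g$, up to chosen homotopies, to tuples $\tilde f$ in $Q_1$ and $\tilde g$ in $Q_2$.

The space $T^*_k$ of an affine derived scheme depends only on $\pi_0$. So $(A',\tilde f)$ and $(B',\tilde g)$ have the same multipliers at $z$ as $(A,f)$ and $(B,g)$. The analogues of $D_z$ and $C_z$ for these pairs are
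$$D'=\operatorname{Kos}(Q;\mathbf a,\mathbf b),\qquad C'=\operatorname{Kos}(Q;\mathbf a,\mathbf b,\tilde f+\tilde g),$$
and $C_z=D_z\otimes_{D'}C'$.

Let $\sigma:V\to Q$ and $V_\Lambda\to Q$ be the linear forms defining $C'$ and $\Lambda$. Express $\mathbf a,\tilde f$ as $Q_1$-linear combinations of $\mathbf u$. Express $\mathbf b,\tilde g$ as $Q_2$-linear combinations of $\mathbf u'$. This gives a map $\phi:V\to V_\Lambda$ compatible with the forms.

The map $\phi$ induces the composite $C'\to C_z\to\Lambda$. Indeed, a $Q_1$-algebra map from $\operatorname{Kos}(Q_1;\mathbf a,\tilde f)$ to the discrete ring $k(x)$ is unique, and likewise for $y$. Moreover, $\ell$ sends the Koszul generator for $\tilde f_j+\tilde g_j$ to the sum of the generators for $\tilde f_j$ and $\tilde g_j$.

The transitivity triangle for $Q\to C'\to k$ gives
$$H_2(L_{k/C'})=\ker\big(V\otimes_Q k\to\mathfrak n/\mathfrak n^2\big),$$
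and similarly for $\Lambda$, compatibly with $\phi$. Some multiplier has $\xi\ne0$. So (6), applied to $A'$ and $B'$, shows that $\phi\otimes k$ is nonzero on this kernel.

In the periodic case, some multiplier also has $\lambda\neq0$. Then $d(f\boxplus g)=0$, that is, $\tilde f+\tilde g\in(\mathbf a,\mathbf b)+\mathfrak n^2$. So the last coordinate of $V\otimes k$ is also nonzero on this kernel.

We can therefore choose $e\in V$ such that:

- $w=\sigma(e)$ lies in $\mathfrak n^2$;
- $\phi(e)$ is part of a basis of $V_\Lambda$;
- in the periodic case, the last coordinate of $e$ is a unit.

*Step 2: the hypersurface.* Put $\Gamma=\operatorname{Kos}(Q;w)$. The element $e$ defines maps $\Gamma\to C'\to C_z$. They have three properties.

(i) *The module $k$ is not perfect over $\Gamma$.* If $w\neq0$, then $\Gamma=Q/w$ is a non-regular local ring. If $w=0$, then $k\otimes_\Gamma Q\simeq k\otimes_{k[\epsilon]}k$ is unbounded.

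(ii) *The module $\Lambda$ is perfect over $\Gamma$.* Complete $\phi(e)$ to a basis of $V_\Lambda$. This writes $\Lambda$ as the tensor product over $Q$ of $\Gamma$ with a Koszul complex.

(iii) *In the periodic case, $(i^*i_*E)_z$ is perfect over $\Gamma$ for all $E\in\mathcal T$.* We can replace the last basis vector of $V$ by $e$. This gives $C'\simeq D'\otimes_Q\Gamma$, so $C_z\simeq D_z\otimes_Q\Gamma$. Hence $(i^*i_*E)_z\simeq\Gamma\otimes_QE_z$. Finally, $E_z$ is perfect over the regular ring $Q$.

*Step 3: conclusion.* Let $\mathcal J\subset\mathrm{Coh}(C_z)$ be the thick subcategory of those $N$ for which $N\otimes_Q\operatorname{Kos}(Q;\mathbf u,\mathbf u')$ is perfect over $\Gamma$. For $N=k$, this tensor product has $k$ as a summand. So $k\notin\mathcal J$ by (i).

The complexes $F_x\otimes_{Q_1}\operatorname{Kos}(Q_1;\mathbf u)$ and $G_y\otimes_{Q_2}\operatorname{Kos}(Q_2;\mathbf u')$ have total cohomology of finite length. Therefore $(F\star G)_z\otimes_Q\operatorname{Kos}(Q;\mathbf u,\mathbf u')$ is a finite extension of shifts of $\Lambda$. By (ii), $(F\star G)_z\in\mathcal J$.

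Together with (iii), this gives $\mathcal I_z\subset\mathcal J$. Hence $k\notin\mathcal I_z$. ∎

## 7. Descent, and the proof of Theorem A(b) and (c)

Let $X,Y$ be arbitrary stacks again. Choose smooth surjections $U_1\to X$ and $U_2\to Y$ from affines. Let $\pi:P'\to P$ be the induced smooth surjection. Let $\mathcal I'$ and $\mathcal I'^+$ be the subcategories of §2.2 for $U_1,U_2$, with the pulled back potentials and supports.

By base change and the projection formula, pullback and pushforward along the atlases commute with $\star$ and with $i^*i_*$. Hence
$$\pi^*\mathcal I\subset\mathcal I',\qquad\pi^*\mathcal I^+\subset\mathcal I'^+,\qquad\pi_*\mathcal I'^+\subset\mathcal I^+.\tag{7}$$

**Proposition 7.1.** *Suppose that $X,Y$ have finite cohomological dimension. If $E\in\mathcal T$ and $\pi^*E\in\mathcal I'$, then $E\in\mathcal I$.*

*Proof.* The stack $X\times U_2$ is affine over $X$. By flat base change and the Leray spectral sequence for $X\times Y\to Y$, the product $X\times Y$ has finite cohomological dimension. Since $P$ is affine over $X\times Y$, it has cohomological dimension at most some $m$.

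Put $E_0=E$ and $E_{n+1}=\operatorname{fib}(E_n\to\pi_*\pi^*E_n)$. By (7) and induction, $\pi^*E_n\in\mathcal I'^+$ and $\pi_*\pi^*E_n\in\mathcal I^+$. So the cone of $\rho:E_{m+1}\to E$ lies in $\mathcal I^+\subset\widehat{\mathcal I}$.

The map $\pi^*E_n\to\pi^*\pi_*\pi^*E_n$ has a retraction. So $E_{n+1}\to E_n$ becomes zero after applying $\pi^*$. For coherent $F$, it therefore induces zero on the cohomology sheaves of $\mathcal Hom(F,-)$.

Consider the spectral sequence
$$H^a(P,\mathcal Ext^b(F,E_n))\Rightarrow\operatorname{Ext}^{a+b}(F,E_n),\qquad0\le a\le m.$$
Each map $E_{n+1}\to E_n$ raises the filtration on the abutment by one. Hence $\rho$ induces zero on $\operatorname{Ext}^*(F,-)$ for every coherent $F$.

The map $E\to\operatorname{cone}(\rho)$ factors through some $N\in\mathcal I$. Put $F=\operatorname{fib}(E\to N)$. The map $F\to E$ lifts through $\rho$, so it is zero. Thus $E$ is a summand of $N$. ∎

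*Proof of Theorem A(b).* By (7) and Proposition 7.1, $E\in\mathcal I$ if and only if $\pi^*E\in\mathcal I'$. Now apply Proposition 5.1. ∎

*Proof of Theorem A(c).* Suppose that $\mathcal I=\mathcal T$, and let $z\in Z\times W$. The sheaf $\pi^*\mathcal O_{\bar z}$ is the structure sheaf of a reduced closed subscheme of $P'$. Choose a generic point $z'$ of this subscheme lying over $z$. Then
$$k(z')=(\pi^*\mathcal O_{\bar z})_{z'}\in\mathcal I'_{z'}.$$
By Proposition 6.2 and Lemma 4.1, there is no obstructing multiplier at $z$.

Conversely, suppose that there are no obstructing multipliers. By Lemma 4.1 and Proposition 6.1, every object is tempered. If $X,Y$ have finite cohomological dimension, (b) applies. ∎

## 8. Arbitrary stacks over a perfect field

Proposition 7.1 does not apply to stacks of infinite cohomological dimension, such as $B(\mathbb Z/p)$ in characteristic $p$. We replace it by an analysis of simple sheaves on gerbes. In Proposition 8.1 and the proof of Theorem A(d), $R=k$ is a perfect field.

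**Proposition 8.1.** *Let $K_1,K_2$ be finitely generated extensions of $k$. Let $\mathcal G_j$ be an ordinary algebraic stack of finite presentation over $K_j$ that is a gerbe over $\operatorname{Spec}K_j$. Then $\mathrm{Coh}(\mathcal G_1\times_k\mathcal G_2)$ is thickly generated by external products of coherent sheaves.*

*Proof.* The product is noetherian, because $K_1\otimes_kK_2$ is. Choose points $q_j:\operatorname{Spec}L_j\to\mathcal G_j$ with $L_j/K_j$ finite. These maps are faithfully flat. So coherent sheaves on $\mathcal G_j$ have finite length, and their endomorphism rings are finite-dimensional over $K_j$.

Put $q=q_1\times q_2$. It suffices to treat a coherent sheaf $E$ on the product.

*Step 1: $E$ has a finite filtration whose graded pieces are subquotients of sheaves $V_1\boxtimes V_2$ with $V_1,V_2$ simple.*

We first check that the underived functor $R^0q_*$ is exact. Put $I_j=\operatorname{Spec}L_j\times_{\mathcal G_j}\operatorname{Spec}L_j$. For an $L_1\otimes_kL_2$-module $N$, flat base change gives
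$$q^*q_*N\simeq\big(R\Gamma(I_1,\mathcal O)\otimes_kR\Gamma(I_2,\mathcal O)\big)\otimes_{L_1\otimes_kL_2}N.$$
Each $R\Gamma(I_j,\mathcal O)$ is a complex over the field $L_j$. So the complex in parentheses is a sum of shifts of free $L_1\otimes_kL_2$-modules. Exactness follows.

Now $E$ embeds in $R^0q_*q^*E$, and $q^*E$ is a quotient of a finite free module. So $E$ is a subquotient of
$$(R^0q_{1*}\mathcal O\boxtimes R^0q_{2*}\mathcal O)^{\oplus n}.$$
Write each factor as the union of its coherent subsheaves. Since $E$ is coherent, it is a subquotient of $(F_1\boxtimes F_2)^{\oplus n}$ for some coherent $F_1,F_2$. Composition series of $F_1$ and $F_2$ give the required filtration.

*Step 2: the subquotients of $V_1\boxtimes V_2$.*

Let $V_1,V_2$ be simple. Put $D_j=\operatorname{End}(V_j)$, a division ring, and put $\mathcal D=D_1\otimes_kD_2$. For a right $\mathcal D$-module $N$, define
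$$\Phi(N)=N\otimes_{\mathcal D}(V_1\boxtimes V_2).$$
The module $q_1^*V_1\otimes_kq_2^*V_2$ is nonzero and free over $\mathcal D$. So $\Phi$ is exact and faithful. We claim that every subsheaf $\mathcal F\subset V_1\boxtimes V_2$ equals $\Phi(J)$ for a right ideal $J\subset\mathcal D$.

We use an elementary fact about a simple object $V$ in a Grothendieck category. For a right $\operatorname{End}(V)$-module $N$, every subobject of $N\otimes_{\operatorname{End}(V)}V$ has the form $N'\otimes_{\operatorname{End}(V)}V$ for a unique submodule $N'\subset N$.

Let $\operatorname{Spec}B\to\mathcal G_2$ be a smooth chart. Quasi-coherent sheaves on $\mathcal G_1\times\operatorname{Spec}B$ are the same as $B$-module objects among quasi-coherent sheaves on $\mathcal G_1$. In these terms, $V_1\boxtimes V_2$ restricts to
$$(D_1\otimes_kV_2(B))\otimes_{D_1}V_1.$$
So the restriction of $\mathcal F$ corresponds to a unique right $D_1$-submodule $N_B\subset D_1\otimes_kV_2(B)$.

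By uniqueness, the $N_B$ are stable under $B$ and compatible with change of chart. They define a subsheaf
$$\mathcal N\subset D_1\otimes_kV_2=\mathcal D\otimes_{D_2}V_2$$
on $\mathcal G_2$, stable under right multiplication by $D_1$. Applying the elementary fact again, $\mathcal N=J\otimes_{D_2}V_2$ for a unique right $D_2$-submodule $J\subset\mathcal D$. This submodule is also stable under $D_1$. So $J$ is a right ideal and $\mathcal F=\Phi(J)$.

It follows that every subquotient of $V_1\boxtimes V_2$ is $\Phi(J/J')$ for right ideals $J'\subset J$.

*Step 3: finite resolutions.*

The centres of $D_1$ and $D_2$ are finitely generated fields over the perfect field $k$. So their tensor product is a localization of a smooth $k$-algebra. The ring $\mathcal D$ is an Azumaya algebra over this tensor product. Hence $\mathcal D$ is noetherian and has finite global dimension.

Thus $J/J'$ has a finite resolution by finitely generated projective modules. Applying $\Phi$ shows that $\Phi(J/J')$ lies in the thick subcategory generated by $V_1\boxtimes V_2$. With Step 1, this proves the proposition. ∎

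*Proof of Theorem A(d).* It suffices to prove $\mathcal I=\mathcal T$ in the plain case. The category $\mathcal T$ is generated by pushforwards from $Z_{\mathrm{red}}\times W_{\mathrm{red}}$, and this pushforward sends external products to $\star$-products. So we may assume that $r=0$, that $X=Z$ and $Y=W$, and that both are nonempty reduced ordinary stacks.

By noetherian induction, we may assume the result whenever $X$ or $Y$ is replaced by a strictly smaller reduced closed substack. Then $\mathcal I$ contains every coherent complex supported on a set
$$\Sigma=(X'\times Y)\cup(X\times Y'),\qquad X'\subsetneq X,\ \ Y'\subsetneq Y\text{ closed}.$$
By Lemma 2.2, $\widehat{\mathcal I}$ contains $\mathrm{QC}^+_\Sigma$ for every such $\Sigma$.

A reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe over an algebraic space [St, Tag 06RC]. In our case this space is reduced, quasi-separated and of finite type over $k$, so it contains a dense open subscheme. After shrinking, we get nonempty open substacks $X^\circ\subset X$ and $Y^\circ\subset Y$ that are gerbes over integral affine $k$-schemes of finite type. Let $\mathcal G_1,\mathcal G_2$ be their generic fibres, and let $j:\mathcal G_1\times\mathcal G_2\to X\times Y$ be the natural map.

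Take $E\in\mathrm{Coh}(X\times Y)$. The functor $j_*$ commutes with external products. So Proposition 8.1 gives $j_*j^*E\in\mathcal I^+\subset\widehat{\mathcal I}$.

The map $j$ is the limit of the open immersions $j_\alpha$ obtained by inverting nonzero functions on the two affine bases. So the fibre of $E\to j_*j^*E$ is the admissible colimit of the fibres of $E\to j_{\alpha*}j_\alpha^*E$. Each of these is supported on some $\Sigma$ as above. Hence the fibre lies in $\widehat{\mathcal I}$.

It follows that $E\in\widehat{\mathcal I}\cap\mathrm{Coh}=\mathcal I$. ∎

**Example 8.2.** Over a general base, the criterion in (c) is not sufficient for wild stacks.

Let $k$ be an imperfect field of characteristic $p$. Take $a\in k\setminus k^p$ and $l=k(a^{1/p})$. Consider the Kummer extension of $\mathbb Z/p$ by $\mu_p$,
$$H=\coprod_{j=0}^{p-1}\operatorname{Spec}k[t]/(t^p-a^j),$$
and let $G$ be its Cartier dual. Take $R=k$, $r=0$, $X=BG$ and $Y=\operatorname{Spec}l$.

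The stack $BG$ is smooth over $k$. So there are no nonzero multipliers, and every object is tempered. On the other hand, representations of $G$ are the same as $\mathcal O(H)$-modules, compatibly with base change. On the component $j=1$ of $H$, the image of $\mathrm{TS}$ is therefore $\mathrm{Perf}(l\otimes_kl)$. This is smaller than $\mathrm{Coh}(l\otimes_kl)$, because $l\otimes_kl$ is not regular.

## 9. Duality and smoothness

We use the standard identification [P, Lemma 4.2.1]
$$\mathrm{Ind}(\mathcal C\otimes_{R[\beta]}\mathcal C')\simeq\mathrm{Fun}^{\mathrm{ex}}_{R[\beta]}(\mathcal C^{\mathrm{op}},\mathrm{Ind}\,\mathcal C').\tag{8}$$
An object $\kappa$ corresponds to the linear functor $\Phi_\kappa$ with $\operatorname{Hom}(G,\Phi_\kappa F)=\operatorname{Hom}(F\otimes G,\kappa)$.

*Proof of Corollary B.* Let $\omega$ be a dualizing complex on $X$. Then $\mathbb D=\mathcal Hom(-,i^!\omega)$ is an anti-equivalence of $\mathrm{Coh}_Z(X_0)$.

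Consider $\mathrm{TS}$ for $(X,-f,Z)$ and $(X,f,Z)$. Here $P\simeq X\times_{\mathbb A^r}X$. Let $\Delta:X\to P$ be the diagonal. The pullback of $\ell$ along $\Delta$ is $i:X_0\to X$. So base change gives
$$\operatorname{Hom}_P(F\star G,\Delta_*\omega)\simeq\operatorname{Hom}_X(i_*(F\otimes G),\omega)\simeq\operatorname{Hom}_{X_0}(G,\mathbb DF).$$

The exact functor $\operatorname{Hom}_P(\mathrm{TS}(-),\Delta_*\omega)$ is represented by an ind-object $\kappa$ of the source of (1). The displayed formula shows that the $R[\beta]$-linear functor $\Phi_\kappa$ has underlying functor $\mathbb D$. This proves the duality statement.

By (8), the functor category in Corollary B is now the ind-completion of
$$\mathrm{PreMF}_Z(X,-f)\otimes_{R[\beta]}\mathrm{PreMF}_W(Y,g).$$
The required functor is $\mathrm{Ind}(\mathrm{TS})$. It is fully faithful by Theorem A(a), and it is an equivalence exactly when $\mathrm{TS}$ is. The periodic case follows in the same way after inverting $\beta$ in the duality statement. ∎

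*Proof of Corollary C.* Take $r=0$ and $Y=Z=W=X$. The scheme $X$ has a dualizing complex $\omega$. The complex $\delta=\Delta_*\omega$ is coherent, since $X$ is separated. Under the duality above, $\kappa$ is the diagonal bimodule. So $\mathrm{Coh}(X)$ is smooth over $R$ exactly when $\kappa$ is compact.

The multipliers at the diagonal point $\Delta(x)$ form the kernel of $T^*_KS\to T_K^*X$ at $x$. Suppose that these kernels vanish for $K=k(x)$. By Lemma 4.1 they vanish for all $K$, so no point of $X\times X$ has a nonzero multiplier. By Theorem A(c), $\mathrm{TS}$ is an equivalence. Hence $\kappa=\mathrm{TS}^{-1}(\delta)$ is compact.

Conversely, suppose that $\kappa$ is compact. Then $\mathrm{TS}(\kappa)\in\mathcal I$. The canonical map $\mathrm{TS}(\kappa)\to\delta$ induces an isomorphism on $\operatorname{Hom}(F\boxtimes G,-)$ for all coherent $F,G$. External products of perfect complexes generate $\mathrm{QC}(X\times X)$ [BFN]. So this map is an isomorphism, and $\delta\in\mathcal I$.

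For coherent $F$, consider the functor $\mathcal Hom(F\boxtimes\mathcal O_X,-)$. By Lemma 3.1, applied on affine opens, it sends $F'\boxtimes G'$ to $\mathcal Hom(F,F')\boxtimes G'$. So it maps $\mathcal I$ into $\mathcal I^+$. It sends $\delta$ to the coherent complex $\Delta_*\mathbb DF$, which therefore lies in $\mathcal I$ by Lemma 2.2.

Taking $F=\mathbb D\mathcal O_{\bar x}$ gives $\Delta_*\mathcal O_{\bar x}\in\mathcal I$. By Proposition 6.2, applied to an affine neighbourhood of $x$, there is no nonzero multiplier at $\Delta(x)$. This is the asserted injectivity. ∎

## References

[AG] D. Arinkin, D. Gaitsgory, *Singular support of coherent sheaves and the geometric Langlands conjecture*, Selecta Math. 21 (2015).

[Av] L. Avramov, *Modules of finite virtual projective dimension*, Invent. Math. 96 (1989).

[BFK] M. Ballard, D. Favero, L. Katzarkov, *A category of kernels for equivariant factorizations and its implications for Hodge theory*, Publ. Math. IHÉS 120 (2014).

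[BFN] D. Ben-Zvi, J. Francis, D. Nadler, *Integral transforms and Drinfeld centers in derived algebraic geometry*, J. Amer. Math. Soc. 23 (2010).

[BIK] D. Benson, S. Iyengar, H. Krause, *Local cohomology and support for triangulated categories*, Ann. Sci. ENS 41 (2008).

[BRTV] A. Blanc, M. Robalo, B. Toën, G. Vezzosi, *Motivic realizations of singularity categories and vanishing cycles*, J. Éc. polytech. Math. 5 (2018).

[DG] V. Drinfeld, D. Gaitsgory, *On some finiteness questions for algebraic stacks*, Geom. Funct. Anal. 23 (2013).

[Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).

[EP] A. Efimov, L. Positselski, *Coherent analogues of matrix factorizations and relative singularity categories*, Algebra Number Theory 9 (2015).

[HR] J. Hall, D. Rydh, *Algebraic groups and compact generation of their derived categories of representations*, Indiana Univ. Math. J. 64 (2015).

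[KS] A. Kundu, B. Sreedhar, *A Hochschild–Kostant–Rosenberg type theorem for coherent matrix factorizations*, arXiv:2609.30018.

[LP] K. Lin, D. Pomerleano, *Global matrix factorizations*, Math. Res. Lett. 20 (2013).

[LS] V. Lunts, O. Schnürer, *Matrix factorizations and motivic measures*, arXiv:1310.7640.

[Lu] V. Lunts, *Categorical resolution of singularities*, J. Algebra 323 (2010).

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[P] A. Preygel, *Thom–Sebastiani & duality for matrix factorizations*, arXiv:1101.5834.

[Sa] T. Saito, *Cotangent bundle and microsupports in mixed characteristic case*, Algebra Number Theory 16 (2022).

[SE] V. I. Santos El Adji, *Thom–Sebastiani sums for fiber products of matrix factorizations and the gluing of toric Landau–Ginzburg models*, arXiv:2612.07607.

[St] The Stacks Project Authors, *The Stacks Project*.

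[TV] B. Toën, G. Vezzosi, *Homotopical algebraic geometry II: geometric stacks and applications*, Mem. Amer. Math. Soc. 193 (2008).

[W] M. E. Walker, with an appendix by B. Briggs, *On the Hochschild homology of curved algebras*, arXiv:2408.13334.

[Zh] X. Zhu, *Tame categorical local Langlands correspondence*, arXiv:2504.07482.
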